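\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\operatorname{cone}}

\begin{document}
\title{The periods of stretched tensor product multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Stretching a tensor product multiplicity by a factor $N$ gives a quasi-polynomial in $N$. We determine, for every simple group, which periods occur: they are exactly the divisors of the least common multiple of the coefficients of the highest root. For $F_4,E_6,E_7,E_8$ the largest periods are $12,6,12,60$. We also find the largest degree of each periodic part, and in the classical types we decide which generic triples give a polynomial.
\end{abstract}
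\maketitle

\section{Introduction}

We determine how far stretched tensor product multiplicities can be from polynomials. They are polynomials in type $A$, by Derksen--Weyman \cite{DW} and Rassart \cite{R}. De Loera and McAllister \cite{DM} showed that the period is at most $2$ in types $B,C,D$, and Magnuson and McAllister \cite{MM} recently showed that it divides $6$ in type $G_2$. These works do not cover $F_4,E_6,E_7,E_8$.

Let $G$ be a simple, simply connected complex group of rank $r$, with roots $\Phi$, simple roots $\alpha_1,\dots,\alpha_r$, root lattice $Q$ and Weyl group $W$. By a \emph{triple} we mean dominant weights $\lambda,\mu,\nu$ with $\lambda+\mu-\nu\in Q$. For $N\ge1$, let $c(N)$ be the multiplicity of $V(N\nu)$ in $V(N\lambda)\otimes V(N\mu)$. By \cite{BZ}, $c(N)$ counts the lattice points in the $N$th dilate of a rational polytope. Hence there is a unique finite expression
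$$
c(N)=\sum_\zeta \zeta^N p_\zeta(N),
$$
where the $\zeta$ are roots of unity and the $p_\zeta$ are polynomials. The \emph{period} of the triple is the least common multiple of the orders of the $\zeta$ with $p_\zeta\ne0$.

Write the highest root as $\sum m_j\alpha_j$, call the $m_j$ the \emph{marks}, and set $k=\operatorname{lcm}(m_1,\dots,m_r)$.

\begin{theorem}[Periods]\label{main}
A positive integer is the period of some triple if and only if it divides $k$.
\end{theorem}

The individual $p_\zeta$ can be described more closely. Let $\xi[j]$ denote the coefficient of $\alpha_j$ in $\xi\in Q\otimes\R$. Put $d_1=|\Phi^+|-r$, and for a mark $m$ put
$$
d_m=\max_{j:\,m_j=m}\#\{\alpha\in\Phi^+ : m\text{ divides }\alpha[j]\}-r.
$$

\begin{theorem}[Degrees]\label{deg}
Let $\zeta$ have order $m$. If $m$ is neither $1$ nor a mark, then $p_\zeta=0$ for every triple. Otherwise the maximum of $\deg p_\zeta$ over all triples is $d_m$.
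\end{theorem}

In the exceptional types the values are as follows.
\begin{center}
\begin{tabular}{c|c|cccccc}
 & $k$ & $d_1$&$d_2$&$d_3$&$d_4$&$d_5$&$d_6$\\ \hline
$G_2$&6&4&0&1\\
$F_4$&12&20&12&2&3\\
$E_6$&6&30&10&3\\
$E_7$&12&56&24&11&6\\
$E_8$&60&112&56&31&21&12&11
\end{tabular}
\end{center}

The series $\sum c(N)t^N$ has a pole of order $\deg p_\zeta+1$ at $\zeta^{-1}$ when $p_\zeta\neq0$. Also, the period of an Ehrhart quasi-polynomial divides the common denominator of the vertices. We therefore obtain:

\begin{corollary}
The least common denominator of all the series $\sum_{N\ge1}c(N)t^N$ is $\prod_m\varphi_m(t)^{d_m+1}$, where $\varphi_m$ is the $m$th cyclotomic polynomial and $m$ runs over the set consisting of $1$ and the marks. In any rule expressing each $c(N)$ as the Ehrhart function of a rational polytope, some polytope has denominator divisible by $k$.
\end{corollary}

In the classical types one can also say which triples have period $2$. A \emph{wall} is a hyperplane spanned by roots. Call a triple \emph{generic} if no $w\lambda+w'\mu-\nu$, with $w,w'\in W$, lies on a wall. Let $H_j\subset G$ be the connected semisimple subgroup of maximal rank with roots $\{\alpha: m_j\text{ divides }\alpha[j]\}$. We say that $H_j$-dominant weights $(\lambda',\mu',\nu')$ lie in the \emph{tensor cone} of $H_j$ if, for some $N\geq1$, the $H_j$-module of highest weight $N\nu'$ occurs in the tensor product of those of highest weights $N\lambda'$ and $N\mu'$.

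\begin{theorem}\label{crit}
Let $G$ have type $B$, $C$ or $D$. A generic triple has period $2$ if and only if there are a node $j$ with $m_j=2$ and weights $\lambda'\in W\lambda$, $\mu'\in W\mu$, $\nu'\in W\nu$ such that $(\lambda',\mu',\nu')$ lies in the tensor cone of $H_j$ and $(\lambda'+\mu'-\nu')[j]$ is odd.
\end{theorem}

The upper bounds in Theorems \ref{main} and \ref{deg} follow quickly from known formulas, and the use of Steinberg's formula for this purpose goes back to \cite{R,DM}. They should be compared with Kumar's descent theorem for torus quotients of flag varieties \cite{Ku}, which is governed by the same subgroups $H_j$. The main point here is the opposite direction. A non-integral vertex, or a line bundle that fails to descend, need not produce a periodic term, since contributions can cancel. We rule this out by finding a region in which each root of unity is contributed only once.

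The integer $k$ also appears in the saturation theorem of Kapovich and Millson \cite{KM}. Our results concern the shape of $c(N)$; they do not decide the saturation conjecture for the exceptional simply laced groups.

\section{Proof of the upper bounds}\label{upper}

We need some notation. Let $T=\operatorname{Hom}(Q,\C^\times)$ be the maximal torus of the adjoint group. For $g\in T$ put $\Phi_g^+=\{\alpha\in\Phi^+:g(\alpha)=1\}$, and let $\mathcal V$ be the finite set of $g$ for which $\Phi_g^+$ spans $Q\otimes\R$. A \emph{chamber} is a connected component of the complement of the walls. For $g\in\mathcal V$, each chamber is contained in $\cone(\Phi_g^+)$ or disjoint from it.

Let $v_g$ be the density of the image of Lebesgue measure under the map $\R_{\ge0}^{\Phi_g^+}\to Q\otimes\R$, $x\mapsto\sum x_\alpha\alpha$, taken with respect to the measure giving $Q$ covolume $1$. It is positive and continuous on the interior of $\cone(\Phi_g^+)$, and zero outside that cone. On a chamber $\mathfrak c$ it agrees with a polynomial $v_{g,\mathfrak c}$, homogeneous of degree $|\Phi_g^+|-r$.

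Let $P$ be Kostant's partition function. We use the formula of Brion and Vergne \cite{BV} (see also \cite{SV}): for every chamber $\mathfrak c\subset\cone(\Phi^+)$ and every $\xi\in\bar{\mathfrak c}\cap Q$,
\begin{equation}\label{bv}
P(\xi)=\sum_{g\in\mathcal V}g(\xi)\,(D_gv_{g,\mathfrak c})(\xi),\qquad
D_g=\prod_{\alpha\in\Phi_g^+}\frac{\partial_\alpha}{1-e^{-\partial_\alpha}}
\prod_{\alpha\in\Phi^+\setminus\Phi_g^+}\frac1{1-g(\alpha)^{-1}e^{-\partial_\alpha}}.
\end{equation}
Here $D_g$ is expanded as a power series in the directional derivatives $\partial_\alpha$.

\begin{proof}[Proof of the upper bounds]
{\bf Step 1} We claim that if $g\in\mathcal V$ and $m$ divides the order of $g$, then $m$ is $1$ or a mark, and $|\Phi_g^+|-r\le d_m$.

Elements of $\mathcal V$ have finite order. Each is therefore $W$-conjugate to the exponential of a point of the closed fundamental alcove, and the spanning condition makes this point a vertex (compare \cite{BdS}). So each is conjugate to $1$ or to one of the elements
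$$
g_j:\xi\mapsto e^{2\pi i\,\xi[j]/m_j},
$$
and $g_j$ has order $m_j$. Now choose a power $h$ of $g$ of order $m$. Since $\Phi_h^+\supset\Phi_g^+$, we have $h\in\mathcal V$. Thus $h=1$, or $h$ is conjugate to some $g_j$ with $m_j=m$. The claim follows.

{\bf Step 2} Steinberg's formula \cite{St} reads
\begin{equation}\label{st}
c(N)=\sum_{w,w'\in W}\operatorname{sgn}(ww')\,
P\big(N(w\lambda+w'\mu-\nu)+w\rho+w'\rho-2\rho\big),
\end{equation}
where $\rho$ is half the sum of the positive roots. Each argument has the form $N\xi+\eta$ with $\xi,\eta\in Q$. For large $N$, the sign of $N\xi+\eta$ with respect to each wall is constant. So either these points lie outside $\cone(\Phi^+)$ and the term vanishes, or they lie in the closure of one chamber $\mathfrak c\subset\cone(\Phi^+)$.

In the second case \eqref{bv} writes the term as a sum, over $g\in\mathcal V$, of $g(\xi)^N$ times a polynomial in $N$ of degree at most $|\Phi_g^+|-r$. The order of $g(\xi)$ divides that of $g$, and the $p_\zeta$ are determined by the values of $c(N)$ for large $N$. By Step 1, $p_\zeta=0$ unless the order $m$ of $\zeta$ is $1$ or a mark, and then $\deg p_\zeta\le d_m$. In particular the period divides $k$.
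\end{proof}

\section{Proof of sharpness}\label{sharp}

\begin{proof}[End of the proofs of Theorems \ref{main} and \ref{deg}]
{\bf Step 1} Let $\beta\in Q$ have nonnegative coefficients, and let $\omega_i$ be the fundamental weights. We claim that
\begin{equation}\label{triple}
\lambda=\mu=\sum_i\beta[i]\,\omega_i,\qquad \nu=\lambda+\mu-\beta
\end{equation}
is a triple with $c(N)=P(N\beta)$.

The weight $\nu$ is dominant because $\langle\beta,\alpha_i^\vee\rangle\le2\beta[i]$. The argument of $P$ in \eqref{st} equals $N\beta-\delta_w-\delta_{w'}$, where $\delta_w=(N\lambda+\rho)-w(N\lambda+\rho)$ has nonnegative coefficients. If $w\ne1$, then $w\ge s_i$ in the Bruhat order for some $i$. Hence $\delta_w[i]\ge\delta_{s_i}[i]=N\beta[i]+1$. So only the term $w=w'=1$ survives.

{\bf Step 2} Fix a node $j$. No connected component of a proper subdiagram of the Dynkin diagram has type $G_2$, $F_4$ or $E_8$. Each such component therefore has a node whose coefficient in its highest root is $1$. Starting from $i_r=j$ and removing such nodes one at a time, we list the nodes as $i_1,\dots,i_r$ so that the following holds: for $l<r$, every positive root supported on $\{i_1,\dots,i_l\}$ satisfies $\alpha[i_l]\le1$.

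Let $U$ be the open cone of all $\xi$ with
$$
\xi[j]>0,\qquad \xi[i_l]>6\big(\xi[i_{l+1}]+\dots+\xi[i_r]\big)\quad(1\le l<r).
$$
For $z\in\C^\times$ define $t_z\in T$ by $t_z(\xi)=z^{\xi[j]}$.

{\bf Claim} Let $\xi\in U$ and $g\in T$. Then $\xi\in\cone(\Phi_g^+)$ if and only if $g=t_z$ for a root of unity $z$ of order at most $m_j$. In that case $g\in\mathcal V$ and $\xi$ is an interior point of the cone.

{\bf Proof} Suppose $\xi=\sum x_\alpha\alpha$, summed over $\Phi_g^+$, with $x_\alpha\ge0$. Fix $l<r$. The $x_\alpha$ belonging to roots not supported on $\{i_1,\dots,i_l\}$ add up to at most $\xi[i_{l+1}]+\dots+\xi[i_r]$. No coefficient of a root exceeds $6$, so these roots cannot account for all of $\xi[i_l]$. Hence some $\alpha\in\Phi_g^+$ is supported on $\{i_1,\dots,i_l\}$ and has $\alpha[i_l]>0$. By our ordering, $\alpha[i_l]=1$.

Induction on $l$ now gives $g(\alpha_{i_l})=1$ for all $l<r$, so $g=t_z$ for some $z$. Since $\xi[j]>0$, some $\alpha\in\Phi_g^+$ has $1\le\alpha[j]\le m_j$. So $z$ has order at most $m_j$.

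Conversely, let $z$ have order $e\le m_j$. The highest root can be reached from $\alpha_j$ through roots by adding one simple root at a time, so there is a positive root $\gamma$ with $\gamma[j]=e$. The set $\Phi_{t_z}^+$ contains the basis $\{\gamma\}\cup\{\alpha_i:i\ne j\}$. The coordinates of $\xi$ in this basis are $\xi[j]/e$ and $\xi[i]-\gamma[i]\,\xi[j]/e$, and they are all positive. This proves the claim.

{\bf Step 3} Put $\beta=\sum_l8^{r-l}\alpha_{i_l}$, so that $\beta\in U$ and $\beta[j]=1$. Choose a chamber $\mathfrak c$ whose closure contains $\beta$. It meets $U$, so the claim tells us exactly which $v_{g,\mathfrak c}$ are nonzero. Formula \eqref{bv} becomes
\begin{equation}\label{exp}
P(N\beta)=\sum_{\operatorname{ord}(z)\le m_j}z^Nq_z(N),\qquad q_z(N)=(D_{t_z}v_{t_z,\mathfrak c})(N\beta).
\end{equation}
Let $a_n$ be the number of positive roots with $\alpha[j]=n$. If $z$ has order $e$, then $q_z$ has degree $a_0+a_e+a_{2e}+\dots-r$ and leading coefficient
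\begin{equation}\label{lead}
v_{t_z}(\beta)\prod_{e\nmid n}(1-z^{-n})^{-a_n}.
\end{equation}
This is nonzero, because $\beta$ is interior to $\cone(\Phi_{t_z}^+)$.

For the triple \eqref{triple} we thus have $p_z=q_z$. Taking $z=1$ gives degree $d_1$. Given a mark $m$, take a node $j$ attaining the maximum in the definition of $d_m$; then $\deg p_z=d_m$ for every $z$ of order $m$. Theorem \ref{deg} follows.

{\bf Step 4} Now take a node $j$ with the largest mark $M$. In every type $k=\operatorname{lcm}(1,\dots,M)$. We claim that for each divisor $b$ of $k$, the triple attached to $b\beta$ has period $k/b$. This will prove Theorem \ref{main}.

By \eqref{exp}, this triple has
$$
p_\zeta(N)=\sum_{z^b=\zeta,\ \operatorname{ord}(z)\le M}q_z(bN),
$$
so its period divides $k/b$. Let $e>1$ be a prime power exactly dividing $k/b$, and let $\zeta$ have order $e$. It suffices to show that $p_\zeta\ne0$.

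Suppose first that $e$ is prime to $b$. Then exactly one solution of $z^b=\zeta$ has order $e$. Any other solution has order a proper multiple of $e$. Since $a_e>0$, the other solutions contribute polynomials of strictly smaller degree. So $p_\zeta\neq0$.

Since $k$ divides $60$, the only remaining case is $e=2$, $4\mid k$ and $b\equiv2\pmod 4$. Here $G$ has type $F_4$, $E_7$ or $E_8$, and the solutions of $z^b=-1$ of order at most $M$ are $z=\pm i$. The two leading coefficients \eqref{lead} are complex conjugate, with arguments $\mp\frac\pi4(a_1-a_3+a_5)$. The numbers $(a_1,\dots,a_M)$ are
$$
F_4:\ (6,9,2,3),\qquad E_7:\ (24,18,8,3),\qquad E_8:\ (30,30,20,15,6,5).
$$
Thus $a_1-a_3+a_5$ is $4$, $16$, $16$ respectively. The two leading coefficients are therefore real and equal, and $p_{-1}\ne0$.
\end{proof}

For example, take $G_2$ with $\alpha_j=\alpha_1$ short, so that $\beta=\alpha_1+8\alpha_2$. A partition of $N\beta$ is determined by the multiplicities of the five positive roots other than $\alpha_2$, and the only constraint is on the coefficient of $\alpha_1$. Hence
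$$
1+\sum_{N\ge1}c(N)t^N=\frac1{(1-t)^2(1-t^2)(1-t^3)^2}.
$$
The poles have orders $5,1,2$ at the roots of unity of orders $1,2,3$, in agreement with the table.

The same argument applies to weight multiplicities.

\begin{corollary}
The periods of the quasi-polynomials $N\mapsto\dim V(N\lambda)_{N\mu}$, with $\lambda-\mu\in Q$, are exactly the divisors of $k$.
\end{corollary}

\begin{proof}
For the upper bound, use Kostant's multiplicity formula in place of \eqref{st}. For $\lambda$ as in \eqref{triple}, Step 1 applied to Kostant's formula gives $\dim V(N\lambda)_{N(\lambda-\beta)}=P(N\beta)$. Step 4 then produces every divisor of $k$.
\end{proof}

\section{Relation to subgroups of maximal rank}

Here we prove Theorem \ref{crit} using geometric invariant theory. Let $X$ be the product of the closed $G$-orbits in $\mathbb P(V(\lambda))$, $\mathbb P(V(\mu))$ and $\mathbb P(V(\nu)^*)$. Let $L$ be the product of the three hyperplane bundles. The adjoint group $G_{\rm ad}$ acts on $L$, and $c(N)=\dim H^0(X,L^N)^G$ by the Borel--Weil theorem.

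Let $g\in T$, and let $H\subset G_{\rm ad}$ be its connected centralizer. The components of the fixed locus $X^g$ are products of three flag varieties of $H$. They are indexed by $H$-dominant weights $\lambda'\in W\lambda$, $\mu'\in W\mu$, $\nu'\in W\nu$. The connected center of $H$ acts trivially on $X^g$. Over the component indexed by $(\lambda',\mu',\nu')$, both this center and $g$ act on $L$ through the character $\nu'-\lambda'-\mu'$. The same description holds for a subtorus of $T$ in place of $g$.

\begin{proof}[Proof of Theorem \ref{crit}]
{\bf Step 1} We claim that every semistable point of $X$ has finite stabilizer in $G_{\rm ad}$.

Otherwise some closed orbit in $X^{ss}$ has a reductive stabilizer of positive dimension. After conjugating, a semistable point is then fixed by a nontrivial subtorus of $T$. Its centralizer is a proper Levi subgroup, whose connected center fixes the point and must act trivially on the fibre of $L$. So some $\lambda'+\mu'-\nu'$ lies in the span of the roots of this Levi subgroup. This contradicts genericity.

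Now suppose that $g\ne1$ fixes a semistable point. It has finite order, so we may assume $g\in T$. The connected center of its connected centralizer fixes the same point and is therefore trivial. Thus $g\in\mathcal V$. In types $B,C,D$ it follows from Section \ref{upper} that $g$ is conjugate to an involution $g_j$ with $m_j=2$.

{\bf Step 2} The quotient $\mathcal M=[X^{ss}/G_{\rm ad}]$ is a smooth proper Deligne--Mumford stack, possibly empty. A power of $L$ descends to an ample line bundle on its coarse space, and $c(N)=\chi(\mathcal M,L^N)$ for large $N$. The Riemann--Roch theorem of Kawasaki \cite{Ka} (see \cite{To} for stacks) gives
$$
\chi(\mathcal M,L^N)=\sum_F\zeta_F^N\int_Fe^{Nc_1(L)}\tau_F .
$$
Here $F$ runs over the components of the inertia stack of $\mathcal M$, and $\zeta_F$ is the scalar by which the corresponding automorphism acts on $L$. The class $\tau_F$ is independent of $N$. Its degree zero term is $\prod(1-u)^{-1}$, over the eigenvalues $u$ of the automorphism on the conormal bundle of $F$.

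By Step 1 all these eigenvalues equal $-1$. So the integral over $F$ is a polynomial in $N$ with leading coefficient
$$
\frac{2^{-\operatorname{codim}F}}{(\dim F)!}\int_Fc_1(L)^{\dim F}>0 .
$$
Such polynomials cannot cancel. Hence $p_{-1}\ne0$ if and only if some $g_j$ with $m_j=2$ fixes a semistable point and acts by $-1$ on the fibre of $L$ there.

{\bf Step 3} We claim that a point of $X^{g_j}$ is semistable for $G$ if and only if it is semistable for $H_j$.

One direction is immediate. For the other, suppose that the point is unstable for $G$. By Kempf's theorem \cite{Ke}, its optimal destabilizing parabolic subgroup contains $g_j$, and every maximal torus of that parabolic contains an optimal one-parameter subgroup. Choose a maximal torus containing $g_j$. It lies in the connected centralizer of $g_j$, so the point is unstable for $H_j$.

By Borel--Weil for $H_j$, the component indexed by $(\lambda',\mu',\nu')$ has an $H_j$-semistable point exactly when $(\lambda',\mu',\nu')$ lies in the tensor cone of $H_j$. On this component $g_j$ acts on $L$ by $(-1)^{(\lambda'+\mu'-\nu')[j]}$. Together with Step 2, this proves the theorem.
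\end{proof}

For $G=Sp(2n)$ the subgroups in question are $Sp(2a)\times Sp(2n-2a)$, and the criterion reads as follows. A generic triple fails to give a polynomial exactly when each of the three partitions, padded to $n$ parts, can be split into $a$ parts and $n-a$ parts, for some $0<a<n$, so that both smaller triples lie in their tensor cones and have odd total size.

\end{document}
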